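\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\E{\mathop\mathbb{E}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{{\huge Short Optimality Proofs for Hard-deadline Scheduling over Fading Channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packet of $B$ bits is to be delivered over a fading channel in $T$ slots, with causal channel knowledge and at the least expected energy. The main result of Lee and Jindal on this problem is that, for channel gains in a compact positive interval, a closed-form scheduler approaches the optimal one in both policy and cost as $B\to\infty$. We give a short proof of a stronger statement: above an explicit packet size, the two schedulers are identical. The proof consists of the arithmetic--geometric mean inequality and one induction. A brief supplement removes the support assumption from the limit statements. Short proofs are also given for their results on small packets and on the scheduling gain. For long deadlines, we prove their formula for the limiting optimal energy, show that the scheduler they proposed does not attain it, and give one that does.
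\end{abstract}

\section{Introduction}

A transmitter on a fading channel saves energy by waiting for a good channel state, but a deadline limits how long it can wait. The simplest model of this conflict has one packet of $B$ bits, a horizon of $T$ slots, and a scheduler that learns each channel state only when its slot begins. With the Shannon energy function, the resulting dynamic program (DP) has no known closed-form solution valid for all $B$ once $T>2$.

Lee and Jindal \cite{LJ_asym} studied this DP in three limiting regimes. Their principal result \cite[Theorems 1 and 2]{LJ_asym} concerns the \emph{boundary-relaxed} scheduler, which is found by allowing negative bit allocations and then truncating the solution. They show that its policy functions and its cost approach the optimal ones as $B\to\infty$. Their proof uses differentiability of the optimal cost-to-go, monotonicity of the optimal policy, differentiation of integrals with moving endpoints, and three inductions on limits.

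None of this is needed if the induction carries an equality in place of a limit. From a large enough queue, the relaxed solution makes a legal allocation and leaves a queue that is again large enough. It is therefore feasible up to the deadline, and a feasible solution of a relaxed problem is optimal. Appendix~\ref{app:exact} gives the complete argument. Our results are as follows:
\begin{itemize}
\item For large $B$ and gains in a compact positive interval, the boundary-relaxed scheduler is exactly optimal (Theorem~\ref{thm:exact}). For every fading law with $\E[1/g]<\infty$, it is asymptotically optimal (Theorem~\ref{thm:general}).
\item For small $B$, optimality of the one-shot scheduler in both policy and cost follows from a single two-sided bound (Theorem~\ref{thm:small}).
\item For large $T$, the optimal energy per slot tends to the waterfilling value (Theorem~\ref{thm:long}). The further claim in \cite[Theorem 5]{LJ_asym}, that this value is reached by waterfilling and then clearing the queue in the last slot, is false (Proposition~\ref{prop:flush}). It becomes true when the clearing is spread over several slots.
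\end{itemize}
We also give a short proof that the gain over equal-bit transmission decreases with $B$ (Theorem~\ref{thm:gain}). No result of \cite{LJ_asym} is used in any proof.

\subsection{Prior Work}

The DP formulation is due to Fu, Modiano and Tsitsiklis \cite{Fu}. Lee and Jindal \cite{LJ_energy} specialized it to the Shannon cost, solved the case $T=2$, and found the closed-form solutions of the relaxed and one-shot problems. Those formulas are theirs, and we rederive what we need of them. For monomial costs they solved the DP completely \cite{LJ_mono}.

The closest work is \cite{LJ_asym}, which contains the only earlier proof of the large-$B$ result for general $T$ that we know of. It already observes that truncation is inactive in the current slot when the queue is long, and that the queue left behind grows without bound, but it draws only a limit from these facts. The linear energy bounds that we use for small $B$ appear in an informal discussion in \cite[Section IV-B]{LJ_asym}. Proving optimality by showing that a relaxation is tight is a standard device.

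Our lower bound for large $T$ is the usual Lagrangian argument for waterfilling \cite{GV}. For the dual problem of maximizing rate under an energy budget, the low- and high-SNR limits were treated by Negi and Cioffi \cite{NC}, and the long-horizon limit by Caire, Tuninetti and Verd\'u \cite{CTV}.

\section{Problem Setup}

We use the model of \cite{LJ_asym}. Logarithms are natural, so ``bits'' are measured in nats, and $x^+=\max(x,0)$. Slots are numbered $t=T,\ldots,1$, counting down to the deadline. The gains $g_T,\ldots,g_1$ are independent copies of a positive random variable $g$ with $\E[1/g]<\infty$. No density is assumed. Outside expectations, $g$ also denotes a fixed value of the gain.

In slot $t$ the scheduler has $\beta_t$ bits left, with $\beta_T=B$. It observes $g_t$ and serves $b_t\in[0,\beta_t]$ bits at energy $c(b_t,g_t)$, where
\begin{equation}
c(b,g)=\frac{e^b-1}{g}.
\end{equation}
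Then $\beta_{t-1}=\beta_t-b_t$. Every scheduler must take $b_1=\beta_1$, so policy functions are specified below only for $t\ge2$. The objective is the expected total energy.

\section{The Schedulers}

This section defines the optimal scheduler and the explicit schedulers that will be compared with it.

\subsection{The Optimal Scheduler}

Let $J_1^{\rm opt}(\beta,g)=c(\beta,g)$, and for $t\ge2$ let
\begin{equation}\label{eq:dp}
J_t^{\rm opt}(\beta,g)=\min_{0\le b\le\beta}\left\{c(b,g)+\bar J_{t-1}^{\rm opt}(\beta-b)\right\},
\end{equation}
where $\bar J_t^{\rm opt}(\beta)=\E[J_t^{\rm opt}(\beta,g)]$ is the least expected energy for $\beta$ bits and $t$ slots. Partial minimization and expectation preserve convexity, so these functions are convex in $\beta$. Since $0\le J_t^{\rm opt}\le c$, they are finite and continuous on $[0,\infty)$. Since $c$ is strictly convex in $b$, the minimum is attained at a unique point $b_t^{\rm opt}(\beta,g)$.

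\subsection{The Boundary-relaxed Scheduler}

Following \cite{LJ_energy}, put
\begin{equation}
\nu_m=\left(\E\big[g^{-1/m}\big]\right)^m,\qquad
G_t=(\nu_1\cdots\nu_t)^{1/t},\qquad
\bar U_t(\beta)=tG_te^{\beta/t}-t\nu_1\quad(\beta\in\mathbb R),
\end{equation}
and
\begin{equation}\label{eq:bstar}
b_t^*(\beta,g)=\frac{\beta}{t}+\frac{t-1}{t}\log(gG_{t-1}).
\end{equation}
The boundary-relaxed policy $b_t^{\rm relax}(\beta,g)$ is the point of $[0,\beta]$ nearest to $b_t^*(\beta,g)$. Its expected cost satisfies
\begin{equation}\label{eq:relaxcost}
\bar J_t^{\rm relax}(\beta)=\E\left[c(b_t^{\rm relax},g)+\bar J_{t-1}^{\rm relax}(\beta-b_t^{\rm relax})\right],
\end{equation}
with $\bar J_1^{\rm relax}=\bar J_1^{\rm opt}=\bar U_1$ on $[0,\infty)$.

\subsection{The One-shot Scheduler}

Let $\omega_1=\infty$ and $\omega_{t+1}=\E[\min(1/g,\omega_t)]$. The one-shot scheduler \cite{LJ_energy} sends the whole packet in the first slot with $g_t>1/\omega_t$. Conditioning on $g_t$ shows inductively that its cost is
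\begin{equation}\label{eq:onecost}
\bar J_t^{\rm one}(\beta)=\omega_{t+1}(e^\beta-1).
\end{equation}

\subsection{The Waterfilling Schedulers}\label{sec:wf}

Whenever waterfilling is discussed we assume $\E[(\log g)^+]<\infty$, since otherwise its mean rate is infinite at every threshold. At threshold $\eta>0$, the allocation and the mean energy are
\begin{equation}
w_\eta(g)=\left(\log\frac g\eta\right)^+,\qquad
P(\eta)=\E[c(w_\eta(g),g)]=\E\left[\left(\frac1\eta-\frac1g\right)^+\right].
\end{equation}
Fix a rate $\bar b>0$ and let $\eta_0$ solve $\E[w_{\eta_0}(g)]=\bar b$. The ergodic energy is $\bar E^{\rm erg}(\bar b)=P(\eta_0)$. We consider two ways to make waterfilling deliver $B=\bar bT$ bits by the deadline.

The \emph{delay-constrained ergodic} scheduler of \cite{LJ_asym} waterfills at a mean rate $\bar b+\delta$ in slots $T,\ldots,2$, and sends whatever remains in slot $1$. Optimizing over $\delta>0$ is the same as optimizing over $\eta\in(0,\eta_0)$, so its cost is
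\begin{equation}\label{eq:flush}
\bar J_T^{\rm ce}(\bar bT)=\inf_{0<\eta<\eta_0}\left\{(T-1)P(\eta)+\nu_1\E\big[e^{R^+}-1\big]\right\},
\qquad R=\bar bT-\sum_{t=2}^Tw_\eta(g_t).
\end{equation}

The \emph{two-phase} scheduler sends $\min\{\beta_t,w_{\eta_0}(g_t)\}$ bits while $t>k$, and divides the remainder equally among the last $k$ slots. We write $\bar J_T^{\rm two}(\bar bT)$ for its cost with the best $k\in\{1,\ldots,T\}$.

\section{Asymptotic Optimality}

We take the three regimes in turn, beginning with the main result.

\subsection{Large $B$ and Fixed $T$: Exact Optimality of the Boundary-relaxed Scheduler}

\begin{theorem}\label{thm:exact}
Suppose that $g\in[g_{\min},g_{\max}]\subset(0,\infty)$ almost surely, and put
\begin{equation}
L=\log\frac{g_{\max}}{g_{\min}},\qquad \mathfrak B_t=tL\sum_{s=2}^t\frac1s.
\end{equation}
For every $t\ge1$, every $\beta\ge\mathfrak B_t$ and every $g\in[g_{\min},g_{\max}]$,
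\begin{equation}\label{eq:exact}
b_t^{\rm opt}(\beta,g)=b_t^{\rm relax}(\beta,g),\qquad
\bar J_t^{\rm opt}(\beta)=\bar J_t^{\rm relax}(\beta)=\bar U_t(\beta).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:exact}.
\end{IEEEproof}

Theorems 1 and 2 of \cite{LJ_asym} assume in addition that $g$ has a continuous density on $[g_{\min},g_{\max}]$. They conclude that, as $\beta\to\infty$, the difference $b_t^{\rm relax}-b_t^{\rm opt}$ tends to zero uniformly on that interval and the difference $\bar J_t^{\rm relax}-\bar J_t^{\rm opt}$ tends to zero. Both theorems follow from \eqref{eq:exact}, because both differences vanish once the rate $\beta/t$ reaches $L\log t$.

The support assumption excludes common models such as Rayleigh fading with two or more receive antennas. For those, truncation occurs with positive probability at every packet size. The energy lost by truncation has a bound that does not depend on the packet size, however, and this is enough for the limit statements.

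\begin{theorem}\label{thm:general}
Assume only that $\E[1/g]<\infty$. For every $t$, as $\beta\to\infty$,
\begin{equation}
\bar J_t^{\rm relax}(\beta)-\bar J_t^{\rm opt}(\beta)\to0,\qquad
\bar J_t^{\rm opt}(\beta)-\bar U_t(\beta)\to0,
\end{equation}
and $b_t^{\rm relax}(\beta,g)-b_t^{\rm opt}(\beta,g)\to0$ uniformly for $g$ in compact subsets of $(0,\infty)$.
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:general}.
\end{IEEEproof}

\subsection{Small $B$ and Fixed $T$: Asymptotic Optimality of the One-shot Scheduler}

For a small packet the energy is nearly linear in the number of bits, and a linear cost gives no reason to split the packet. The next statement contains Theorems 3 and 4 of \cite{LJ_asym}.

\begin{theorem}\label{thm:small}
For all $T\ge1$ and $B>0$,
\begin{equation}\label{eq:ratio}
1\le\frac{\bar J_T^{\rm one}(B)}{\bar J_T^{\rm opt}(B)}\le\frac{e^B-1}{B},
\end{equation}
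so the ratio tends to $1$ as $B\to0$. For every $t\ge2$,
\begin{equation}\label{eq:thresholds}
\lim_{\beta\to0}\sup\{g:b_t^{\rm opt}(\beta,g)=0\}
=\lim_{\beta\to0}\inf\{g:b_t^{\rm opt}(\beta,g)=\beta\}=\frac1{\omega_t}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:small}.
\end{IEEEproof}

\subsection{Large $T$: Asymptotic Optimality of the Two-phase Scheduler}

Theorem 5 of \cite{LJ_asym} asserts that both $\bar J_T^{\rm opt}(\bar bT)/T$ and $\bar J_T^{\rm ce}(\bar bT)/T$ tend to $\bar E^{\rm erg}(\bar b)$. The assertion about the optimal cost is correct.

\begin{theorem}\label{thm:long}
In the setting of Section~\ref{sec:wf}, for every $\bar b>0$,
\begin{equation}
\lim_{T\to\infty}\frac1T\bar J_T^{\rm two}(\bar bT)
=\lim_{T\to\infty}\frac1T\bar J_T^{\rm opt}(\bar bT)=\bar E^{\rm erg}(\bar b).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:long}.
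\end{IEEEproof}

The assertion about $\bar J_T^{\rm ce}$ fails whenever the channel actually fades. The argument in \cite[Appendix F]{LJ_asym} passes from an almost sure eventual bound on the last queue $\beta_1$ to a bound on $\E[e^{\beta_1}]$. But a backlog proportional to $T$, although exponentially rare, is also exponentially expensive.

\begin{proposition}\label{prop:flush}
In the same setting, suppose that $g$ is not almost surely constant. There is a unique $\eta_*\in(0,\eta_0)$ with $\E[\min(1,\eta_*/g)]=e^{-\bar b}$, and
\begin{equation}\label{eq:truelimit}
\lim_{T\to\infty}\frac1T\bar J_T^{\rm ce}(\bar bT)=P(\eta_*)>\bar E^{\rm erg}(\bar b).
\end{equation}
If the scheduler is changed to stop when its queue is empty, the lower limit of its optimized cost per slot still exceeds $\bar E^{\rm erg}(\bar b)$.
\end{proposition}
\begin{IEEEproof}
Given in Appendix~\ref{app:flush}.
\end{IEEEproof}

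For example, let $1/g$ be uniform on $(0,1)$. For $\eta\ge1$ we have $\E[w_\eta(g)]=1/\eta$, $P(\eta)=1/(2\eta^2)$ and $\E[\min(1,\eta/g)]=1-1/(2\eta)$. At $\bar b=\log2$, the ergodic energy is $(\log2)^2/2\approx0.24$, while $\eta_*=1$ and the limit in \eqref{eq:truelimit} is $1/2$.

\section{Scheduling Gain}

Sending $B/T$ bits in every slot costs $\bar J_T^{\rm equal}(B)=T\nu_1(e^{B/T}-1)$. The benefit of scheduling is measured by $\Delta_T(B)=\bar J_T^{\rm equal}(B)/\bar J_T^{\rm opt}(B)$. The following is \cite[Theorem 6]{LJ_asym}, without its assumptions on the density.

\begin{theorem}\label{thm:gain}
The gain $\Delta_T(B)$ is non-increasing in $B>0$. It is strictly decreasing if $T\ge2$ and $g$ is not almost surely constant. Its limits are
\begin{equation}\label{eq:gainlimits}
\lim_{B\to0}\Delta_T(B)=\frac{\nu_1}{\omega_{T+1}},\qquad
\lim_{B\to\infty}\Delta_T(B)=\frac{\nu_1}{G_T}.
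\end{equation}
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:gain}.
\end{IEEEproof}

\section{Conclusion}

When the gains lie in a compact positive interval, the large-packet theorem of Lee and Jindal needs no limiting argument: their closed-form scheduler solves the DP exactly for $B\ge TL\log T$. For other fading laws it remains optimal in the limit, because truncation costs a bounded amount. For long deadlines, waterfilling is asymptotically optimal provided that the leftover bits are spread over enough slots. It would be interesting to know how fast the optimal cost per slot approaches the ergodic value.

\appendices

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

Fix $t\ge2$, $\beta\ge0$ and $g>0$. Write $b^*=b_t^*(\beta,g)$, and for real $b$ put
\[
Q(b)=c(b,g)+\bar U_{t-1}(\beta-b)
=\frac{e^b}{g}+(t-1)G_{t-1}e^{(\beta-b)/(t-1)}-\frac1g-(t-1)\nu_1.
\]
Consider $e^b/g$ together with $t-1$ copies of $G_{t-1}e^{(\beta-b)/(t-1)}$. These $t$ numbers are equal exactly when $b=b^*$. Their geometric mean $\lambda=(e^\beta G_{t-1}^{t-1}/g)^{1/t}$ does not depend on $b$, and $\E[\lambda]=G_te^{\beta/t}$. By the arithmetic--geometric mean inequality, $b^*$ is the unique minimizer of $Q$, and
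\begin{equation}\label{eq:EQ}
\E[Q(b^*)]=t\E[\lambda]-t\nu_1=\bar U_t(\beta).
\end{equation}

We prove \eqref{eq:exact} by induction on $t$, together with the bound $\bar J_t^{\rm opt}\ge\bar U_t$ on $[0,\infty)$. Both hold for $t=1$. Assume them for $t-1$. Then
\begin{equation}\label{eq:chain}
c(b,g)+\bar J_{t-1}^{\rm opt}(\beta-b)\ \ge\ Q(b)\ \ge\ Q(b^*)\qquad(0\le b\le\beta),
\end{equation}
so $\bar J_t^{\rm opt}\ge\bar U_t$ by \eqref{eq:EQ}.

Now let $\beta\ge\mathfrak B_t$ and $g\in[g_{\min},g_{\max}]$. Each $\nu_m$, and hence $G_{t-1}$, lies in $[1/g_{\max},1/g_{\min}]$. Thus $|\log(gG_{t-1})|\le L$, and \eqref{eq:bstar} gives
\[
b^*\ge\frac{\mathfrak B_t-(t-1)L}{t}\ge0,\qquad
\beta-b^*\ge\frac{t-1}{t}(\mathfrak B_t-L)=\mathfrak B_{t-1}\ge0.
\]
So $b_t^{\rm relax}=b^*$, and by the induction hypothesis $\bar J_{t-1}^{\rm opt}$, $\bar J_{t-1}^{\rm relax}$ and $\bar U_{t-1}$ agree at $\beta-b^*$. Hence both inequalities in \eqref{eq:chain} are equalities at $b=b^*$, while the second is strict at every other $b$. Therefore $b_t^{\rm opt}=b^*$, and both schedulers have expected cost $\E[Q(b^*)]=\bar U_t(\beta)$.\hfill$\blacksquare$

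\section{Proof of Theorem \ref{thm:general}}\label{app:general}

We keep the notation of Appendix~\ref{app:exact}. Neither \eqref{eq:EQ} nor \eqref{eq:chain} used the support assumption, so $\bar U_t\le\bar J_t^{\rm opt}\le\bar J_t^{\rm relax}$. For the cost statements it suffices to show that $D_t=\bar J_t^{\rm relax}-\bar U_t$ is bounded and tends to zero. We have $D_1=0$, and by \eqref{eq:relaxcost} and \eqref{eq:EQ},
\begin{equation}\label{eq:D}
D_t(\beta)=\E\left[Q(b_t^{\rm relax})-Q(b^*)+D_{t-1}(\beta-b_t^{\rm relax})\right].
\end{equation}
If $b^*<0$, moving $b$ from $b^*$ to $0$ raises $c(b,g)$ by at most $1/g$ and lowers $\bar U_{t-1}(\beta-b)$. If $b^*>\beta$, moving $b$ to $\beta$ lowers the first of these terms and raises the second by at most $(t-1)G_{t-1}$. The integrand in \eqref{eq:D} therefore lies between $0$ and $1/g+(t-1)G_{t-1}+\sup D_{t-1}$, so $D_t$ is bounded. For fixed $g$, both $b^*$ and $\beta-b^*$ tend to infinity with $\beta$. Truncation eventually ceases, and the integrand tends to zero by the induction hypothesis. Dominated convergence gives $D_t(\beta)\to0$.

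For the policy statement, let $t\ge2$ and let $g$ range over a compact subset of $(0,\infty)$. For large $\beta$ we have $b_t^{\rm relax}=b^*$ on this set, and then
\[
Q(b_t^{\rm opt})\le J_t^{\rm opt}(\beta,g)\le c(b^*,g)+\bar J_{t-1}^{\rm relax}(\beta-b^*)\le Q(b^*)+\sup D_{t-1}.
\]
With $x=b_t^{\rm opt}-b^*$, this reads
\[
e^x+(t-1)e^{-x/(t-1)}-t\le\frac{\sup D_{t-1}}{\lambda}.
\]
The left side is a strictly convex function of $x$ with minimum $0$ at $x=0$. Since $\lambda\to\infty$ uniformly on the set, $x\to0$ uniformly.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:small}}\label{app:small}

For $t\ge2$ and $0\le b\le\beta$, the bound $c(b,g)\ge b/g$ gives $c(b,g)+\omega_t(\beta-b)\ge\beta\min(1/g,\omega_t)$. Induction in \eqref{eq:dp}, starting from $\bar J_1^{\rm opt}(\beta)\ge\nu_1\beta=\omega_2\beta$, yields the first inequality in
\begin{equation}\label{eq:sandwich}
\omega_{t+1}\beta\le\bar J_t^{\rm opt}(\beta)\le\bar J_t^{\rm one}(\beta)=\omega_{t+1}(e^\beta-1).
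\end{equation}
This proves \eqref{eq:ratio}.

Let $t\ge2$ and $\beta>0$. Write $J=\bar J_{t-1}^{\rm opt}$ and $\sigma=(e^{2\beta}-1-\beta)/\beta$. Since $J$ is convex and $J(0)=0$, \eqref{eq:sandwich} gives
\[
\omega_t\le\frac{J(y)}y\le\frac{J(y)-J(x)}{y-x}\le\frac{J(2\beta)-J(\beta)}{\beta}\le\sigma\omega_t
\qquad(0\le x<y\le\beta).
\]
The chord slopes of $c(\cdot,g)$ on $[0,\beta]$ lie in $[1/g,e^\beta/g]$. So the objective in \eqref{eq:dp} is strictly increasing in $b$ if $g<1/(\sigma\omega_t)$, and strictly decreasing if $g>e^\beta/\omega_t$. The supremum and the infimum in \eqref{eq:thresholds} both lie between these two values, each of which tends to $1/\omega_t$ as $\beta\to0$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:long}}\label{app:long}

Write $w=w_{\eta_0}(g)$. For $b\ge0$ and $x=b-w$,
\[
c(b,g)-c(w,g)=\frac{e^w}{g}(e^x-1)\ge\frac1{\eta_0}\left(x+\frac{(x^+)^2}{2}\right).
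\]
Indeed, $e^w/g\ge1/\eta_0$, with equality when $w>0$ and in particular when $x<0$. Take any scheduler serving $\bar bT$ bits and put $x_t=b_t-w_{\eta_0}(g_t)$. Then $\E[\sum_tx_t]=0$, so its expected cost is at least
\begin{equation}\label{eq:lower}
TP(\eta_0)+\frac1{2\eta_0}\sum_{t=1}^T\E\big[(x_t^+)^2\big].
\end{equation}
In particular $\bar J_T^{\rm two}(\bar bT)\ge\bar J_T^{\rm opt}(\bar bT)\ge TP(\eta_0)$. (The quadratic term is needed only in Appendix~\ref{app:flush}.)

For the upper bound, fix $\epsilon\in(0,1)$ and run the two-phase scheduler with $k=\lceil\epsilon T\rceil$. Its rate in the second phase is
\[
\frac{\beta_k}{k}=\frac1k\Big(\bar bT-\sum_{t>k}w_{\eta_0}(g_t)\Big)^+.
\]
This rate is independent of the last $k$ gains and never exceeds $\bar b/\epsilon$. By the law of large numbers it tends to $\bar b$ in probability. Bounded convergence gives
\[
\frac1T\bar J_T^{\rm two}(\bar bT)\le P(\eta_0)+\frac kT\,\nu_1\E\big[e^{\beta_k/k}\big]
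\longrightarrow P(\eta_0)+\epsilon\nu_1e^{\bar b}.
\]
Letting $\epsilon\to0$ completes the proof.\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:flush}}\label{app:flush}

Let $m(\eta)=\E[e^{-w_\eta(g)}]=\E[\min(1,\eta/g)]$. Both $m$ and $P$ are continuous. Since $\Pr\{g>\eta_0\}>0$, on $(0,\eta_0]$ the function $m$ is strictly increasing and $P$ is strictly decreasing. The variable $w_{\eta_0}(g)$ is not almost surely equal to its mean $\bar b>0$, since that would make $g$ constant. Jensen's inequality therefore gives $m(\eta_0)>e^{-\bar b}$. As $m(0^+)=0$, the point $\eta_*$ exists and is unique, and $P(\eta_*)>P(\eta_0)$.

In \eqref{eq:flush} we have
\[
e^R-1\le e^{R^+}-1\le e^R,\qquad
\E[e^R]=e^{\bar b}\big(e^{\bar b}m(\eta)\big)^{T-1}.
\]
Taking $\eta=\eta_*$ gives $\bar J_T^{\rm ce}(\bar bT)\le(T-1)P(\eta_*)+\nu_1e^{\bar b}$. Now fix $\eta_1\in(\eta_*,\eta_0)$. For $\eta\ge\eta_1$ the last slot alone costs at least $\nu_1[(e^{\bar b}m(\eta_1))^{T-1}-1]$, which grows exponentially in $T$. For $\eta\le\eta_1$ the other slots cost at least $(T-1)P(\eta_1)$. Hence $\liminf_T\bar J_T^{\rm ce}(\bar bT)/T\ge P(\eta_1)$, and letting $\eta_1\downarrow\eta_*$ proves \eqref{eq:truelimit}.

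Suppose instead that the scheduler sends $\min\{\beta_t,w_\eta(g_t)\}$ bits for $t\ge2$, and again fix $\eta_1\in(\eta_*,\eta_0)$. The last queue is still $R^+$, so thresholds $\eta\ge\eta_1$ remain exponentially expensive. Let $I$ be the set of the first $\lfloor T/2\rfloor$ slots. For every $\eta\le\eta_1$, with $x_t$ as in \eqref{eq:lower},
\[
\frac1T\sum_{t\in I}\E[x_t]\ge
\E\Big[\min\Big\{\bar b,\frac1T\sum_{t\in I}w_{\eta_1}(g_t)\Big\}\Big]-\frac{\bar b}{2}.
\]
By the law of large numbers, the right side tends to $\kappa=\frac12\min\{\bar b,\E[w_{\eta_1}(g)]-\bar b\}>0$. The Cauchy--Schwarz inequality and \eqref{eq:lower} then bound the cost per slot below by $P(\eta_0)+\kappa^2/(2\eta_0)-o(1)$, uniformly in $\eta\le\eta_1$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:gain}}\label{app:gain}

The limits \eqref{eq:gainlimits} follow from \eqref{eq:sandwich} and Theorem~\ref{thm:general}. For monotonicity, put $h_t(\beta)=t(1-e^{-\beta/t})$ and let $\partial$ denote the left derivative in the number of bits. We have $\partial\log\bar J_T^{\rm equal}=1/h_T$, and $\log\Delta_T$ is locally Lipschitz on $(0,\infty)$ because both costs are positive and convex. So it suffices to prove
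\begin{equation}\label{eq:elastic}
\bar J_t^{\rm opt}(\beta)\le h_t(\beta)\,\partial\bar J_t^{\rm opt}(\beta)\qquad(\beta>0).
\end{equation}
For $t=1$ this is an equality. Assume it for $t-1$, fix $g$, and put $b=b_t^{\rm opt}(\beta,g)$ and $\mu=\partial J_t^{\rm opt}(\beta,g)$. By convexity, $\mu\ge J_t^{\rm opt}(\beta,g)/\beta>0$.

A slightly smaller packet can be served by reducing the current allocation if $b>0$, or by reducing the deferred amount if $b<\beta$. These two options show, respectively, that $\mu\ge e^b/g$ and $\mu\ge\partial\bar J_{t-1}^{\rm opt}(\beta-b)$. Hence
\[
c(b,g)\le\mu h_1(b),\qquad \bar J_{t-1}^{\rm opt}(\beta-b)\le\mu h_{t-1}(\beta-b),
\]
where the first reads $0\le0$ if $b=0$, and the second does so if $b=\beta$. Adding them and using the concavity of $1-e^{-x}$, we obtain
\begin{equation}\label{eq:last}
J_t^{\rm opt}(\beta,g)\le\mu\big[h_1(b)+h_{t-1}(\beta-b)\big]\le\mu h_t(\beta).
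\end{equation}
Monotone convergence of the left difference quotients gives $\E[\mu]=\partial\bar J_t^{\rm opt}(\beta)$. Taking expectations in \eqref{eq:last} proves \eqref{eq:elastic}.

Finally, let $g$ be non-constant. The second inequality in \eqref{eq:last} is strict unless $b=\beta/t$. For $t=2$, the first-order condition shows that $b=\beta/2$ only when $g=1/\nu_1$, so \eqref{eq:elastic} is strict. For $t>2$ and $b=\beta/t$, the deferred amount is positive, so the first inequality in \eqref{eq:last} is strict by induction. Thus \eqref{eq:elastic} is strict for all $t\ge2$, and $\Delta_T$ is strictly decreasing.\hfill$\blacksquare$

\end{document}
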